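\documentclass[a4paper]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\usepackage{amssymb, latexsym}
\usepackage{enumerate}

\newcommand{\lh}{\mathit{lh}}
\newcommand{\pr}[2]{\ulcorner #1,#2\urcorner}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\cA}{\mathcal{A}^1_1}
\newcommand{\cE}{\mathcal{E}^1_1}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\FIM}{\mathsf{FIM}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\HYP}{\mathit{HYP}}

\begin{document}

\title{The length of the intuitionistic projective hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Veldman proved that, in intuitionistic analysis, every positively projective set is $\bS^1_2$. We determine how far this collapse goes. His theorem leaves three possibilities: the hierarchy ends at $\bS^1_1$, at $\bP^1_2$, or only at $\bS^1_2$.

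We prove that each of the three is consistent with continuous choice, bar induction and Kripke's scheme for formulas without function parameters. In particular, it is consistent that every positively projective set is analytic. Markov's Principle excludes the first possibility and neither of the other two. Continuous choice on co-analytic domains proves the third.

We also prove, from the basic axioms alone, that $\bP^1_2$ is closed under countable unions and the Souslin operation. These results answer three questions of Veldman.
\end{abstract}

\maketitle

\section{Introduction}

The classical projective hierarchy has infinitely many levels. Veldman discovered that continuous choice cuts it short: intuitionistically, every positively projective set is $\bS^1_2$, see \cite[Theorem 7.2]{V}. His paper does not say where exactly the hierarchy ends. It asks, in Subsubsection 7.2.1, whether $\bP^1_2$ is a proper subclass of $\bS^1_2$ and whether $\bP^1_2$ is closed under disjunction. It also asks, in Subsection 5.3, whether one can prove that the complete co-analytic set is not analytic. We show that the second question has a positive answer and that the axioms decide neither of the two separation problems.

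Below, we first fix the notation and the axioms, then recall what is known about projective sets, and then state our results.

\subsection{The language and the axioms}

\subsubsection{Sequences and continuous functions}\hfill

We mostly follow the notation of \cite{V}. Finite sequences are coded by numbers, with $\langle\;\rangle=0$. We write $\lh(s)$ for the length of $s$, $\ast$ for concatenation, and $\sqsubseteq$, $\sqsubset$ for `is an initial part of' and `is a proper initial part of'. The coding satisfies
\[\lh(s)\le s,\qquad n<\langle n\rangle\ast s,\qquad s\sqsubset t\rightarrow s<t.\]
Greek letters range over $\omega^\omega$. The sequence with constant value $n$ is $\underline n$, the first $n$ values of $\alpha$ form $\overline\alpha n$, and $\alpha^n(s):=\alpha(\langle n\rangle\ast s)$. A bijective pairing of numbers, applied termwise, gives $\pr\alpha\beta$, with components $\alpha=\pr{\alpha_I}{\alpha_{II}}$, and $\pr st$ for $s,t$ of equal length. Its first inverse $K$ takes every value infinitely often.

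The formula $\varphi:\alpha\mapsto\beta$, also written $\varphi|\alpha=\beta$, is
\[\forall n\exists k[\varphi^n(\overline\alpha k)=\beta(n)+1\;\wedge\;\forall i<k[\varphi^n(\overline\alpha i)=0]].\]
We let $\varphi|s$ be the longest sequence of length at most $\lh(s)$ whose values are determined in this way by initial parts of $s$. It grows with $s$, and $\varphi:\alpha\mapsto\beta$ if and only if $\forall n\exists m[\overline\beta n\sqsubseteq\varphi|\overline\alpha m]$.

\subsubsection{Intuitionistic analysis}\hfill

Let $\EL$ be elementary intuitionistic analysis \cite[1.9.10]{T}. It has variables for numbers and for functions, terms for primitive recursive operations, full induction and quantifier-free choice. Its prime formulas are equations between number terms. We read $\neg A$ as $A\rightarrow0=1$ and $A\vee B$ as $\exists n[(n=0\rightarrow A)\wedge(n\ne0\rightarrow B)]$, see \cite[1.3.7]{T}. The system $\FIM$ of Kleene and Vesley \cite{KV} may be presented as $\EL$ with the following schemes, in which parameters are allowed.
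\begin{quote}
$\mathbf{AC}_{0,1}$: $\forall n\exists\alpha A(n,\alpha)\rightarrow\exists\alpha\forall nA(n,\alpha^n)$.

\smallskip\noindent
$\mathbf{AC}_{1,1}$: $\forall\alpha\exists\beta A(\alpha,\beta)\rightarrow\exists\varphi\forall\alpha\exists\beta[\varphi:\alpha\mapsto\beta\wedge A(\alpha,\beta)]$.

\smallskip\noindent
$\mathbf{BI}$: $\bigl(\forall\gamma\exists nC(\overline\gamma n)\wedge\forall s[C(s)\leftrightarrow\forall nC(s\ast\langle n\rangle)]\bigr)\rightarrow C(\langle\;\rangle)$.
\end{quote}

All the axioms in \cite[1.1.3--1.1.9]{V}, read as schemes, are available in $\FIM$. Brouwer's Continuity Principle $\mathbf{BCP}$ and the Fan Theorem are theorems of $\FIM$, and the continuity axioms extend to spreads by retraction. One may define a stump to be a $\sigma$ in $2^\omega$ such that $\{s\mid\sigma(s)=1\}$ is a bar closed under extension. Induction on stumps then follows from $\mathbf{BI}$. For Brouwer's Thesis, given a bar $B$, choose a continuous $F$ with $\overline\gamma F(\gamma)\in B$ for all $\gamma$. The required stump has $\sigma(s)=1$ just if the code of $F$ yields, on an initial part of $s$, a value not exceeding $\lh(s)$.

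\subsubsection{Further principles}\hfill

We take Kripke's scheme in the formal version specified in \cite[1.1.10]{V}.
\begin{quote}
$\mathbf{KS}$: $\exists\alpha[A\leftrightarrow\exists n[\alpha(n)\ne0]]$, for $A$ without free function variables.
\end{quote}
Free number variables are allowed. Our models satisfy even $A\vee\neg A$ for all such $A$. We also consider Markov's Principle and continuous choice on co-analytic sets $\mathcal P$, as defined below.
\begin{quote}
$\mathbf{MP}$: $\forall\alpha[\neg\neg\exists n[\alpha(n)\ne0]\rightarrow\exists n[\alpha(n)\ne0]]$.

\smallskip\noindent
$\mathbf{GC}(\bP^1_1)$: $\forall\alpha\in\mathcal P\exists\beta A(\alpha,\beta)\rightarrow\exists\varphi\forall\alpha\in\mathcal P\exists\beta[\varphi:\alpha\mapsto\beta\wedge A(\alpha,\beta)]$.
\end{quote}
The latter is a special case of Troelstra's generalized continuity principle $\mathbf{GC}$, see \cite[Section 3.3]{T}.

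\subsection{Projective sets}\hfill

The closed sets are the sets $\mathcal F_\beta:=\{\alpha\mid\forall n[\beta(\overline\alpha n)=0]\}$, and the open sets are the sets $\{\alpha\mid\exists n[\beta(\overline\alpha n)\ne0]\}$. The \emph{projection} of $\mathcal X$ is $\{\alpha\mid\exists\gamma[\pr\alpha\gamma\in\mathcal X]\}$ and its \emph{co-projection} is $\{\alpha\mid\forall\gamma[\pr\alpha\gamma\in\mathcal X]\}$. The \emph{positively projective} sets arise from open and closed sets by finitely many of these operations.

The class $\bS^1_1$ of \emph{analytic} sets consists of the projections of closed sets, and the class $\bP^1_1$ of \emph{co-analytic} sets of the co-projections of open sets. Projections of co-analytic sets form $\bS^1_2$, and co-projections of analytic sets form $\bP^1_2$. Sets are given by their codes, so inclusions between these classes are sentences of $\FIM$. Put
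\[\cA:=\{\alpha\mid\forall\gamma\exists n[\alpha(\overline\gamma n)\ne0]\},\qquad\cE:=\{\alpha\mid\exists\gamma\forall n[\alpha(\overline\gamma n)=0]\}.\]
The following is proved in \cite[Theorems 2.1, 4.1, 5.4, 7.1, 7.2 and Subsection 5.3]{V}.

\begin{theorem}[Veldman]\label{T:V}\hfill
\begin{enumerate}[\upshape(i)]
\item $\bS^1_1$ contains the open and the closed sets and is closed under countable unions, countable intersections, projection and continuous preimages.
\item The co-analytic sets are the continuous preimages of $\cA$.
\item $\bS^1_1\cup\bP^1_1\subseteq\bP^1_2$, and $\cE$ is not co-analytic.
\item Every positively projective set is $\bS^1_2$.
\item $\mathbf{MP}$ implies that $\cA$ is not analytic.
\end{enumerate}
\end{theorem}

\subsection{The main results of this paper}\hfill

Writing $\subsetneq$ for an inclusion whose converse is contradictory, we consider three statements:
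\begin{align*}
\mathbf{(A)}\qquad&\bS^1_1=\bP^1_2=\bS^1_2,\\
\mathbf{(B)}\qquad&\bS^1_1\subsetneq\bP^1_2=\bS^1_2,\\
\mathbf{(C)}\qquad&\bS^1_1\subsetneq\bP^1_2\subsetneq\bS^1_2.
\end{align*}
If $\cA$ is analytic, then $\bP^1_1\subseteq\bS^1_1$, and so $\bS^1_2\subseteq\bS^1_1$. Hence $\mathbf{(A)}$ is equivalent to `$\cA$ is analytic', and the fourth combination, $\bS^1_1=\bP^1_2\subsetneq\bS^1_2$, is impossible. Each of the three statements also fixes the place of $\bP^1_1$. It is properly contained in $\bS^1_1$ in case $\mathbf{(A)}$ and incomparable with $\bS^1_1$ in the other cases.

\begin{theorem}\label{T:main}\hfill
\begin{enumerate}[\upshape(i)]
\item $\FIM$ proves that $\bP^1_2$ is closed under countable unions and under the Souslin operation.
\item $\FIM+\mathbf{GC}(\bP^1_1)$ proves $\mathbf{(C)}$.
\item Each of the following theories is consistent:
\begin{gather*}
\FIM+\mathbf{KS}+\mathbf{(A)},\\
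\FIM+\mathbf{KS}+\mathbf{MP}+\mathbf{(B)},\qquad\FIM+\mathbf{KS}+\mathbf{MP}+\mathbf{(C)}.
\end{gather*}
\end{enumerate}
\end{theorem}

So Veldman's collapse is the strongest one that his axioms prove, but it takes a further principle to show that it is sharp. By Theorem \ref{T:V}(v), $\mathbf{MP}$ cannot be added to the first theory in (iii).

In Section 2 we prove (i) and (ii), and we give conditions under which the hierarchy collapses further. We argue intuitionistically there. The consistency proofs are classical and take place in $\mathsf{ZFC}$.

In Section 3 we construct the models for $\mathbf{(A)}$ and $\mathbf{(B)}$. Choice sequences are interpreted by continuous functions on Baire space. This idea comes from the elimination translation of Kreisel and Troelstra \cite{KT} and the sheaf models of van der Hoeven and Moerdijk \cite{HM} and Fourman \cite{F}. We combine it with realizers that compute hyperarithmetically. Hyperarithmetical realizers for $\FIM$ occur earlier in the work of J.R.~Moschovakis \cite{JRM}, who used a modified realizability to show it consistent that no sequence fails to be classically $\Delta^1_1$. In our model for $\mathbf{(A)}$, the Spector--Gandy Theorem turns a universal function quantifier into an existential one.

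In Section 4 we choose the models so that they satisfy $\mathbf{KS}$. For $\mathbf{(B)}$ we use generic $\beta$-models and their symmetry, in the manner of Mummert and Simpson \cite{MS}.

\section{The class $\bP^1_2$}

We work in $\FIM$, except in Corollary \ref{C:kleene}.

\subsection{Unions and the Souslin operation}\hfill

Continuity allows one to move certain existential quantifiers behind a universal function quantifier.

\begin{lemma}\label{L:swap} For every relation $R$:
\begin{enumerate}[\upshape(i)]
\item $\exists n\forall\delta R(n,\delta)$ if and only if $\forall\delta\exists n\forall kR(n,\delta^k)$.
\item $\exists\gamma\forall n\forall\delta R(\overline\gamma n,\delta)$ if and only if $\forall\delta\exists\gamma\forall kR(\overline\gamma K(k),\delta^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications from left to right are clear. For the converses, observe that, for all $\eta$ and all $k\ge m$, there is $\delta$ such that $\overline{\underline0}m\sqsubset\delta$ and $\delta^k=\eta$.

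(i) By $\mathbf{BCP}$, find $m,n$ such that $\forall kR(n,\delta^k)$ for every $\delta$ extending $\overline{\underline0}m$. The observation gives $\forall\eta R(n,\eta)$.

(ii) By $\mathbf{AC}_{1,1}$, find $\varphi$ such that $\forall\delta\forall kR(\overline{\varphi|\delta}\,K(k),\delta^k)$, and put $\gamma:=\varphi|\underline0$. Let $n,\eta$ be given. Find $m$ with $\overline\gamma n\sqsubseteq\varphi|\overline{\underline0}m$, and then $k\ge m$ with $K(k)=n$. The $\delta$ provided by the observation gives $R(\overline\gamma n,\eta)$.
\end{proof}

\begin{theorem}\label{T:union} If $\mathcal X_0,\mathcal X_1,\ldots$ are $\bP^1_2$, then so are $\bigcup_n\mathcal X_n$ and $\bigcup_\gamma\bigcap_n\mathcal X_{\overline\gamma n}$.
\end{theorem}

\begin{proof}
Let $\mathcal X_s$ be the co-projection of the analytic set $\mathcal Z_s$. By Lemma \ref{L:swap}, the two sets are the co-projections of
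\[\{\pr\alpha\delta\mid\exists n\forall k[\pr\alpha{\delta^k}\in\mathcal Z_n]\}\quad\text{and}\quad\{\pr\alpha\delta\mid\exists\gamma\forall k[\pr\alpha{\delta^k}\in\mathcal Z_{\overline\gamma K(k)}]\}.\]
Both are analytic, by Theorem \ref{T:V}(i).
\end{proof}

\subsection{Cofinal sequences}\hfill

As in \cite{V}, let $T_\alpha:=\{s\mid\forall t\sqsubset s[\alpha(t)=0]\}$. We write $\gamma:\alpha\le^\ast\beta$ if $\gamma$ preserves $\sqsubset$ and maps $T_\alpha$ into $T_\beta$. This is a closed condition. We write $\alpha\le^\ast\beta$ if such a $\gamma$ exists.

Note that $\alpha\le^\ast\beta$ and $\beta\in\cA$ imply $\alpha\in\cA$. Indeed, given $\delta$, the sequences $\gamma(\overline\delta n)$ are longer and longer initial parts of one infinite sequence. One of them lies outside $T_\beta$, and then $\overline\delta n\notin T_\alpha$.

\begin{definition} $\tau$ is \emph{cofinal} if and only if $\forall\alpha\in\cA\exists e[\tau^e\in\cA\wedge\alpha\le^\ast\tau^e]$.
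\end{definition}

We do not require that every $\tau^e$ belong to $\cA$.

\begin{theorem}\label{T:cofinal} Let $\tau$ be cofinal.
\begin{enumerate}[\upshape(i)]
\item $\bP^1_2=\bS^1_2$.
\item If there is $\beta$ such that $\forall e[\tau^e\in\cA\leftrightarrow\beta^e\in\cE]$, then $\mathbf{(A)}$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\mathcal X$ be $\bS^1_2$. Find $\psi$ such that $\mathcal X=\{\alpha\mid\exists\delta[\psi|\pr\alpha\delta\in\cA]\}$. By cofinality and the note above, $\mathcal X=\bigcup_e\mathcal X_e$, where
\[\mathcal X_e:=\{\alpha\mid\forall\eta\bigl[\exists n[\tau^e(\overline\eta n)\ne0]\wedge\exists\delta[\psi|\pr\alpha\delta\le^\ast\tau^e]\bigr]\}.\]
The condition following $\forall\eta$ is analytic, so $\mathcal X_e$ is $\bP^1_2$. Apply Theorem \ref{T:union}.

(ii) The set $\cA=\{\alpha\mid\exists e[\beta^e\in\cE\wedge\alpha\le^\ast\tau^e]\}$ is analytic.
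\end{proof}

\subsection{A set that positively fails to be $\bP^1_2$}\hfill

A sequence $\delta$ is \emph{almost-finite} if, for every strictly increasing $\zeta$, there is $n$ such that $\delta(\zeta(n))=0$. This is a co-analytic property \cite[Lemma 4.4]{V}, and every sequence that is eventually zero has it.

\begin{definition}
We put
\begin{align*}
\mathcal L&:=\{\alpha\mid\exists\gamma[\lambda n.\alpha(\overline\gamma n)\text{ is almost-finite}]\},\\
\mathcal W&:=\{\alpha\mid\forall\gamma\forall j\exists n\ge j[\alpha(\overline\gamma n)\ne0]\}.
\end{align*}
\end{definition}

Then $\mathcal L$ is $\bS^1_2$ and $\mathcal L\cap\mathcal W=\emptyset$.

\begin{theorem}[Using $\mathbf{GC}(\bP^1_1)$]\label{T:gc}
Every $\bP^1_2$ set that includes $\mathcal L$ contains an element of $\mathcal W$. Therefore $\mathcal L$ is not $\bP^1_2$, and $\mathbf{(C)}$ holds.
\end{theorem}

\begin{proof}
Assume $\mathcal L\subseteq\mathcal Y:=\{\alpha\mid\forall\gamma\exists\varepsilon[\pr{\pr\alpha\gamma}\varepsilon\in\mathcal F_\beta]\}$. Let $\mathcal P$ be the co-analytic set of all $\pr\alpha\gamma$ such that $\lambda n.\alpha(\overline\gamma n)$ is almost-finite. If $\pr\alpha\gamma\in\mathcal P$, then $\alpha\in\mathcal Y$, and we may use this same $\gamma$ in the definition of $\mathcal Y$. By $\mathbf{GC}(\bP^1_1)$, there is $\varphi$ such that
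\begin{equation}\label{E:phi}
\text{for all }\xi\text{ in }\mathcal P,\quad\varphi|\xi\text{ is defined and }\pr\xi{\varphi|\xi}\in\mathcal F_\beta.
\end{equation}
Define $\alpha$ in $2^\omega$ by recursion. Let $m(s)$ be the number of $t\sqsubset s$ with $\alpha(t)=1$, and put
\[\alpha(s)=1\quad\text{if and only if}\quad\lh\bigl(\varphi|\pr{\overline\alpha\,\lh(s)}s\bigr)>m(s).\]
The right hand side involves only values of $\alpha$ at arguments below $s$.

Let $\gamma$ be given. For each $j$, obtain $\alpha_j$ from $\alpha$ by replacing the values at $\overline\gamma j,\overline\gamma(j+1),\ldots$ by $0$. Then $\overline{\alpha_j}j=\overline\alpha j$ and $\pr{\alpha_j}\gamma\in\mathcal P$.

We first prove that, for each $j$, there is $n\ge j$ with $\alpha(\overline\gamma n)=1$. Using (\ref{E:phi}), find $n\ge j$ such that $\lh(\varphi|\pr{\overline{\alpha_j}n}{\overline\gamma n})>m(\overline\gamma j)$. If $\alpha(\overline\gamma i)=1$ for some $i$ with $j\le i<n$, we are done. Otherwise, $\overline{\alpha_j}n=\overline\alpha n$ and $m(\overline\gamma n)=m(\overline\gamma j)$, so $\alpha(\overline\gamma n)=1$.

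It follows that $m(\overline\gamma n)$ grows without bound. By the definition of $\alpha$, so does $\lh(\varphi|\pr{\overline\alpha n}{\overline\gamma n})$. Hence $\varepsilon:=\varphi|\pr\alpha\gamma$ is defined. Given $k$, find $j\ge k$ such that $\overline\varepsilon k\sqsubseteq\varphi|\pr{\overline\alpha j}{\overline\gamma j}$. The first $k$ values of $\pr{\pr\alpha\gamma}\varepsilon$ are those of $\pr\xi{\varphi|\xi}$ for $\xi:=\pr{\alpha_j}\gamma$. By (\ref{E:phi}), $\pr{\pr\alpha\gamma}\varepsilon\in\mathcal F_\beta$.

As $\gamma$ was arbitrary, $\alpha\in\mathcal W\cap\mathcal Y$. Thus $\bP^1_2\subsetneq\bS^1_2$. This excludes $\mathbf{(A)}$, so also $\bS^1_1\subsetneq\bP^1_2$.
\end{proof}

\begin{corollary}\label{C:kleene} $\FIM+\mathbf{KS}+\mathbf{MP}+\mathbf{(C)}$ is consistent.
\end{corollary}

\begin{proof}
Read Kleene's function realizability classically, admitting all elements of $\omega^\omega$ as realizers. It validates $\FIM$ \cite[Theorem 9.3]{KV} and $\mathbf{GC}$ \cite[3.3.11]{T}, and it validates $\mathbf{MP}$ by unbounded search. If $A(n)$ has no other free variables, then, for each $n$, one of $A(n)$, $\neg A(n)$ has a realizer. A sequence of such realizers yields one for $\forall n[A(n)\vee\neg A(n)]$. So $\mathbf{KS}$ is valid too. Apply Theorem \ref{T:gc}.
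\end{proof}

\section{Hyperarithmetical realizers for choice sequences}

From now on we reason classically. Latin letters may now denote elements of $\omega^\omega$. We write $a\le_hb$ if $a$ is $\Delta^1_1$ in $b$, we put $\HYP(z):=\{a\mid a\le_hz\}$, and $\omega_1^z$ is the least ordinal not recursive in $z$.

\subsection{Effective operations}\hfill

Call a partial function $F$ from $(\omega^\omega)^k$ to $\omega^\omega$ \emph{effective} if there is a lightface $\Pi^1_1$ relation $G(\vec a,n,m)$, single-valued in $m$, such that $F(\vec a)=b$ if and only if $\forall nG(\vec a,n,b(n))$. Numbers are treated as constant sequences. We use the following standard facts on $\Pi^1_1$-recursive partial functions, see \cite[3G, 4D, 7A]{M}.
\begin{enumerate}[\upshape(E1)]
\item Arithmetically definable functions are effective. Effective functions are closed under composition and definition by arithmetical cases. If $F$ is effective, so is the function that collects the values $F(\vec a,n)$, when all are defined, into one $b$ with $b^n=F(\vec a,n)$. Values of effective functions are hyperarithmetical in the arguments.
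\item There is an effective partial application $a\cdot b$ such that, for every effective $F$, some total recursive $\Lambda$ satisfies $\Lambda(\vec a)\cdot b\simeq F(\vec a,b)$. The recursion theorem holds for effective functions.
\item (Selection, \cite[4D.6]{M}.) For every $\Pi^1_1$ relation $P$ there is an effective $F$ such that $P(\vec a,F(\vec a))$ whenever $P(\vec a,b)$ for some $b\le_h\vec a$.
\end{enumerate}
We abbreviate $a\cdot\pr bc$ to $a\cdot(b,c)$.

An \emph{ideal} is a nonempty $\M\subseteq\omega^\omega$ closed under pairing and downwards under $\le_h$. Ideals are closed under effective functions. We fix an ideal $\M$.

\subsection{The interpretation}\hfill

Code a continuous function on $\omega^\omega$ by the list of its values at the points $s\ast\underline0$. A \emph{function name} is a continuous $p:\omega^\omega\rightarrow\omega^\omega$ whose code belongs to $\M$. A \emph{number name} is a continuous $q:\omega^\omega\rightarrow\omega$ whose code belongs to $\M$. We stress that names are defined and continuous on \emph{all} of $\omega^\omega$, not only on $\M$.

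We identify names with their codes. By density of the points $s\ast\underline0$, evaluation and composition are arithmetical in the codes. So is the statement that a name maps a given basic neighbourhood into another.

Numbers and elements of $\M$ serve as constant names. We also use the names
\[\iota_s(x):=s\ast x,\quad\pi_0(x):=x_I,\quad\pi_1(x):=x_{II},\quad[g,p](x):=\pr{g(x)}{p(x)}.\]

A \emph{sentence} is a formula with names in place of its free variables. For a sentence $A$, let $A[x]$ be the classical statement obtained by evaluating its names at $x$. For a function name $g$, let $A\circ g$ result from replacing each name $p$ in $A$ by $p\circ g$.

\begin{definition} For $a$ in $\M$, we define $a\Vdash A$, \emph{$a$ realizes $A$ in $\M$}, by recursion.
\begin{enumerate}[\upshape(i)]
\item For prime $A$, $a\Vdash A$ if and only if $A[x]$ holds for every $x$ in $\omega^\omega$.
\item $a\Vdash A\wedge B$ if and only if $a_I\Vdash A$ and $a_{II}\Vdash B$.
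\item $a\Vdash A\rightarrow B$ if and only if $a\cdot(g,b)\Vdash B\circ g$ for all function names $g$ and all $b\Vdash A\circ g$.
\item $a\Vdash\forall vA(v)$ if and only if $a\cdot(g,p)\Vdash(A\circ g)(p)$ for all function names $g$ and all names $p$ of the sort of $v$.
\item $a\Vdash\exists vA(v)$ if and only if $a_I$ is a name of the sort of $v$ and $a_{II}\Vdash A(a_I)$.
\end{enumerate}
In (iii) and (iv) the applications are required to be defined.
\end{definition}

Nothing realizes $0=1$. A term with names in place of its free variables determines a name, by pointwise evaluation. Replacing the term by that name does not change the realizers of a sentence.

When we say that a realizer is found \emph{effectively}, we mean that, for each fixed formula, one effective function computes it from the names in the sentence and the other data mentioned. A \emph{front} is a set $S$ of finite sequences such that every $x$ has exactly one initial part in $S$. We only use fronts whose characteristic function is in $\M$.

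\begin{lemma}\label{L:basic}\hfill
\begin{enumerate}[\upshape(i)]
\item \emph{(Restriction.)} From a function name $g$ and $a\Vdash A$ one effectively finds a realizer of $A\circ g$.
\item \emph{(Gluing.)} From a front $S$ and $a$ in $\M$ with $a^s\Vdash A\circ\iota_s$ for all $s$ in $S$, one effectively finds a realizer of $A$.
\item From $a$ in $\M$ with $a^n\Vdash A(n)$ for all constant $n$, one effectively finds a realizer of $\forall nA(n)$.
\item A sentence $A$ of the form $\forall\gamma\exists n[t=0]$ has a realizer if and only if $A[x]$ holds for every $x$. In that case one effectively finds a realizer.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use induction on the formula. The prime case and $\wedge$ are clear. For $\rightarrow$ and $\forall$, take an index of $(g',b)\mapsto a\cdot(g\circ g',b)$. For $\exists$, take the name $a_I\circ g$ and restrict $a_{II}$.

(ii) Again use induction. The prime case and $\wedge$ are clear. For $\exists vB(v)$, define the name $p$ by $p(s\ast x):=(a^s)_I(x)$ for $s$ in $S$. Then $(a^s)_{II}\Vdash B(p)\circ\iota_s$, and we glue these realizers.

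For $B\rightarrow C$, let $g$ and $b\Vdash B\circ g$ be given. Let $S'$ consist of the minimal $t$ for which there is $s$ in $S$ with $\forall x[s\sqsubset g(t\ast x)]$. By continuity, $S'$ is a front, and it is arithmetical in $S$ and $g$. For such $t,s$, write $g\circ\iota_t=\iota_s\circ g_t$, and restrict $b$ to a realizer $b_t$ of $B\circ g\circ\iota_t$. Then
\[a^s\cdot(g_t,b_t)\Vdash C\circ\iota_s\circ g_t=(C\circ g)\circ\iota_t.\]
Collect these realizers by (E1) and glue them over $S'$. The result depends effectively on $(g,b)$, so (E2) gives the realizer we need. For $\forall$, argue in the same way with a name $p$ instead of $b$ and $p\circ\iota_t$ instead of $b_t$.

(iii) Let $g$ and a number name $q$ be given. The minimal $s$ such that $q\circ\iota_s$ is constant, say with value $n_s$, form a front. Restricting $a^{n_s}$ along $g\circ\iota_s$ gives a realizer of $\bigl((A\circ g)(q)\bigr)\circ\iota_s$. Now glue.

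(iv) If $a\Vdash A$, then $a\cdot(\pi_0,\pi_1)$ provides a number name $q$. For all $x,y$, the number $q(\pr xy)$ is a witness $n$ for $\gamma=y$ in $A[x]$. Conversely, suppose that every $A[x]$ holds, and let $g,p$ be given. Let $q(x)$ be the least witness $n$ for $\gamma=p(x)$ in $A[g(x)]$. This function is continuous, and its code is arithmetical in the data. So $(g,p)\mapsto\pr q{\underline0}$ is effective and gives a realizer.
\end{proof}

\begin{theorem}[Soundness]\label{T:sound}
If $\FIM$ proves $A(\vec v)$, then from names $\vec p$ one effectively finds a realizer of $A(\vec p)$. Any set of closed formulas realized in $\M$ is consistent with $\FIM$.
\end{theorem}

\begin{proof}
\emph{Logic.} We use induction on natural deductions. The claim is that, from names for the free variables and realizers of the open assumptions, one effectively finds a realizer of the conclusion. For the introduction of $\rightarrow$ or $\forall$, given $g$, compose the names with $g$, restrict the realizers of the assumptions along $g$, and use the induction hypothesis and (E2). For their elimination, take the identity for $g$. The rules for $\wedge$ and $\exists$ are handled by pairing and unpairing. The falsum rule holds because $0=1$ has no realizer. This also proves the second assertion from the first.

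In particular, to realize an axiom scheme $A\rightarrow B$, it suffices to pass effectively from names and a realizer of $A$ to a realizer of $B$.

\smallskip
\emph{Arithmetic.} The equality, successor and defining axioms are equations or implications between equations. They hold pointwise and are trivially realized. For induction, realizers of $A(0)$ and $\forall n[A(n)\rightarrow A(n+1)]$ give, by recursion, a sequence of realizers of $A(0),A(1),\ldots$. Apply Lemma \ref{L:basic}(iii).

\smallskip
\emph{The scheme $\mathbf{AC}_{0,1}$.} A realizer of $\forall n\exists\alpha A(n,\alpha)$ gives, effectively in $n$, a name $p_n$ and a realizer of $A(n,p_n)$. Define the name $p$ by $p(x)(0):=0$ and $p(x)^n:=p_n(x)$. Lemma \ref{L:basic}(iii) gives a realizer of $\forall nA(n,p^n)$.

We now have soundness for $\EL$. Consequently, Lemma \ref{L:basic}(iv) extends to all formulas equivalent in $\EL$ to one of the form $\forall\gamma\exists n[t=0]$. These include all $\Pi^0_2$ formulas. We use this extension from now on.

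\smallskip
\emph{The scheme $\mathbf{AC}_{1,1}$.} Apply a realizer of $\forall\alpha\exists\beta A(\alpha,\beta)$ to $(\pi_0,\pi_1)$. We obtain a name $h$ and $b\Vdash(A\circ\pi_0)(\pi_1,h)$. Define $f$ by putting $f(x)^n(t):=m+1$ if
\[h(\pr{x'}y)(n)=m\quad\text{for all }x'\sqsupset\overline x\,\lh(t)\text{ and all }y\sqsupset t,\]
and letting all other values of $f(x)$ be $0$. Then $f$ is a name, arithmetical in $h$. Since $h$ is continuous, $f(x):y\mapsto h(\pr xy)$ for all $x,y$.

Let $g,p$ be given, and put $h':=h\circ[g,p]$. The $\Pi^0_2$ sentence $f\circ g:p\mapsto h'$ holds at every point, so we can find a realizer for it. Restricting $b$ along $[g,p]$ gives a realizer of $(A\circ g)(p,h')$. Thus $f$ is a witness for $\varphi$.

\smallskip
\emph{The scheme $\mathbf{BI}$.} In $\EL$, its hypotheses imply $\forall\gamma\exists n\forall m\ge n\,C(\overline\gamma m)$. Apply a realizer of this to $(\pi_0,\pi_1)$. We obtain a number name $q$ and
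\[b\Vdash\forall m[m\ge q\rightarrow(C\circ\pi_0)(\overline{\pi_1}m)].\]
Call a pair $(s,t)$ of sequences of the same length $l$ \emph{secured} if $q(\pr xy)\le l$ for all $x\sqsupset s$ and $y\sqsupset t$. This is an arithmetical condition. As $q$ is continuous on all of $\omega^\omega$, the unsecured pairs form a well-founded tree.

We define a realizer $F(s,t)$ of $(C\circ\iota_s)(t)$ by the recursion theorem. If $(s,t)$ is secured, apply $b$ to $[\iota_s,t\ast\underline0]$ and the constant $l$. The premise of the resulting implication holds everywhere, and its conclusion is $(C\circ\iota_s)(t)$.

If $(s,t)$ is unsecured, then, for each $j$, glue the realizers $F(s\ast\langle i\rangle,t\ast\langle j\rangle)$ over the front $\{\langle i\rangle\mid i\in\omega\}$. This gives realizers of $(C\circ\iota_s)(t\ast\langle j\rangle)$. Lemma \ref{L:basic}(iii) and the second hypothesis of $\mathbf{BI}$, restricted along $\iota_s$, give a realizer of $(C\circ\iota_s)(t)$.

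By induction on the tree, $F$ is defined on all pairs and has the stated property. In particular, $F(\langle\;\rangle,\langle\;\rangle)\Vdash C(\langle\;\rangle)$.
\end{proof}

\subsection{Models for $\mathbf{(A)}$ and $\mathbf{(B)}$}

\begin{definition}
An ideal $\M$ is \emph{low over $z$} if $z\in\M$ and $\omega_1^{\pr za}=\omega_1^z$ for all $a$ in $\M$. It is a \emph{$\beta$-model} if it meets every nonempty set that is $\Sigma^1_1$ in one of its elements.
\end{definition}

We use three classical results, see \cite[4A, 4F]{M} and \cite{S}.
\begin{enumerate}[\upshape(H1)]
\item A well-founded tree that is hyperarithmetical in $a$ has rank below $\omega_1^a$. Hence $\HYP(z)$ is low over $z$.
\item For well-founded trees $S,T$, the comparison of the ranks of nodes of $S$ with those of nodes of $T$ is $\Delta^1_1$ in $(S,T)$.
\item (Spector--Gandy.) If $P\subseteq\omega$ is $\Pi^1_1(z)$, there is $\beta$ recursive in $z$ such that $e\in P$ if and only if $\mathcal F_{\beta^e}$ meets $\HYP(z)$.
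\end{enumerate}

\begin{theorem}\label{T:models}\hfill
\begin{enumerate}[\upshape(i)]
\item If $\M$ is low over $z$, then `there is a cofinal $\tau$' is realized in $\M$.
\item $\mathbf{(A)}$ is realized in $\HYP(z)$, for every $z$.
\item If $\M$ is a $\beta$-model, then $\mathbf{MP}$ is realized in $\M$.
\item If $\M$ is a $\beta$-model that is low over $z$, then $\mathbf{(B)}$ is realized in $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $\tau$ arithmetical in $z$ such that $\tau^0,\tau^1,\ldots$ are all the functions recursive in $z$. We use $\tau$ as a constant name.

Let $p$ be a name such that $p\in\cA$ is realized. By Lemma \ref{L:basic}(iv), $p(x)\in\cA$ for every $x$. Consider the tree
\[S:=\{\pr sc\mid\lh(s)=\lh(c)\wedge\exists x\sqsupset s[c\in T_{p(x)}]\}.\]
It suffices to let $x$ range over sequences that are eventually zero, so $S$ is arithmetical in $p$. It is also well-founded. For, given $x,y$, there is $n$ with $p(x)(\overline yn)\ne0$. This persists on a neighbourhood of $x$, so $\pr{\overline xk}{\overline yk}\notin S$ for large $k$.

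By (H1) and lowness, the rank of $S$ is below $\omega_1^z$. So there is $e$ such that $\tau^e\in\cA$ and $T_{\tau^e}$ has rank at least that of $S$. Define $f$ as follows. Put $f(\langle\;\rangle):=\langle\;\rangle$. If $u\ast\langle i\rangle\in S$, let $f(u\ast\langle i\rangle)$ be the first immediate successor of $f(u)$ in $T_{\tau^e}$ whose rank is at least that of $u\ast\langle i\rangle$. Otherwise, let it be $f(u)\ast\langle0\rangle$. By (H2), $f\le_h\pr pz$.

The statement
\[\tau^e\in\cA,\quad f\text{ preserves }\sqsubset,\quad f\text{ maps }S\text{ into }T_{\tau^e}\]
is $\Pi^1_1$ in $p,z,e,f$. By (E3), we find such a pair $(e,f)$ effectively from $p$ and $z$. Define the name $h$ by
\[h(x)(c):=f(\pr{\overline x\,\lh(c)}c).\]
Then $h(x):p(x)\le^\ast\tau^e$ for every $x$. Lemma \ref{L:basic}(iv) supplies realizers of $\tau^e\in\cA$ and of $h:p\le^\ast\tau^e$. Since $z\in\M$, this construction has an index in $\M$. Hence `$\tau$ is cofinal' is realized.

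\smallskip
(ii) Let $\M=\HYP(z)$, and take $\tau$ as in (i). Apply (H3) to $\{e\mid\tau^e\in\cA\}$, obtaining $\beta$. We realize $\tau^e\in\cA\leftrightarrow\beta^e\in\cE$, effectively in the constant $e$.

If $\tau^e\in\cA$ is realized, it is true. Then (E3) selects an element of $\mathcal F_{\beta^e}\cap\M$. This element, as a constant name, is a witness for $\beta^e\in\cE$.

Conversely, a realizer of $\beta^e\in\cE$ gives a name $h$ all of whose values lie in $\mathcal F_{\beta^e}$. The value $h(\underline0)$ belongs to $\M$. By the choice of $\beta$, the statement $\tau^e\in\cA$ is true, and Lemma \ref{L:basic}(iv) gives a realizer.

By Lemma \ref{L:basic}(iii), the hypothesis of Theorem \ref{T:cofinal}(ii) is realized. By soundness, so is $\mathbf{(A)}$.

\smallskip
(iii) Let $b\Vdash\neg\neg\exists n[p(n)\ne0]$. Suppose that $p(x)=\underline0$ for some $x$. As $\M$ is a $\beta$-model, we may take $x$ in $\M$. Let $g$ be the constant name $x$. Then $p\circ g$ is the constant name $\underline0$, so every element of $\M$ realizes $\neg\exists n[(p\circ g)(n)\ne0]$. Hence $b\cdot(g,\underline0)\Vdash0=1$, which is impossible. So $\exists n[p(x)(n)\ne0]$ for every $x$, and Lemma \ref{L:basic}(iv) applies.

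\smallskip
(iv) Combine (i), (iii) and soundness with Theorems \ref{T:cofinal}(i) and \ref{T:V}(v).
\end{proof}

\section{Kripke's scheme}

Let $A_0,A_1,\ldots$ be a recursive list of the closed formulas, without names.

\begin{definition}
An ideal $\M$ is \emph{decisive} if there are $\nu,c$ in $\M$ such that, for every $n$, either $\nu(n)=1$ and $c^n$ realizes $A_n$ in $\M$, or $\nu(n)=0$ and $A_n$ has no realizer in $\M$.
\end{definition}

\begin{lemma}\label{L:decisive} $\mathbf{KS}$ is realized in every decisive ideal.
\end{lemma}

\begin{proof}
Let $A(m)$ have no other free variables. For constant $m$, we have $A(m)\circ g=A(m)$. So, if $A(m)$ has no realizer, every element of $\M$ realizes $\neg A(m)$. From $\nu,c$ we therefore find a realizer of $A(m)\vee\neg A(m)$, effectively in $m$. By Lemma \ref{L:basic}(iii), $\forall m[A(m)\vee\neg A(m)]$ is realized. Several number variables can be contracted to one, and $\mathbf{KS}$ follows.
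\end{proof}

There is a circularity to overcome: enlarging an ideal so as to include $\nu$ and $c$ may change which formulas it realizes. We remove it by homogeneity.

\subsection{Generic $\beta$-models}\hfill

Fix $z$. Call a finite tuple $\vec x$ \emph{low} if $\omega_1^{(z,\vec x)}=\omega_1^z$. By Gandy's Basis Theorem, every nonempty $\Sigma^1_1(z)$ set of $k$-tuples contains a low tuple. The low $k$-tuples form a Polish space in the Gandy--Harrington topology, which is generated by the $\Sigma^1_1(z)$ sets; see \cite[Section 1.8 and Appendix A]{G}.

Let $\X_z$ be the inverse limit of these spaces under the projections. It is a Polish space, whose points are the sequences $w=(w_0,w_1,\ldots)$ all of whose initial tuples are low. A \emph{condition} is a nonempty $\Sigma^1_1(z)$ subset of $(\omega^\omega)^\omega$ that depends on finitely many coordinates. The conditions induce a basis of $\X_z$. Each of them meets $\X_z$, as one may extend a low tuple by copies of $\underline0$. The space $\X_z$ depends only on the Turing degree of $z$.

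Put $\M(w):=\{w_0,w_1,\ldots\}$. Finite permutations of the coordinates are homeomorphisms of $\X_z$, and they preserve $\M(w)$.

\begin{lemma}\label{L:generic}\hfill
\begin{enumerate}[\upshape(i)]
\item For comeagre many $w$, $\M(w)$ is a $\beta$-model that is low over $z$.
\item For every closed formula $A$, one of the following holds.
\begin{enumerate}[\upshape(a)]
\item For comeagre many $w$, $A$ has no realizer in $\M(w)$.
\item There is a nonempty $\Sigma^1_1(z)$ set $S\subseteq\omega^\omega$ such that, for comeagre many $w$, every element of $S\cap\M(w)$ realizes $A$ in $\M(w)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a $\Sigma^1_1(z)$ relation $P$ and a number $k$, consider the requirement
\[\exists yP(w_0,\ldots,w_k,y)\rightarrow\exists jP(w_0,\ldots,w_k,w_j).\]
It holds on a dense open set. Indeed, let $U$ be a condition. If no point of $U$ satisfies the premise, the requirement holds on $U$. Otherwise, choose $j>k$ beyond the coordinates on which $U$ depends. Then $\{w\in U\mid P(w_0,\ldots,w_k,w_j)\}$ is a condition on which it holds.

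Let $\X'$ be the set of points satisfying all these requirements. It is Borel, comeagre and invariant under finite permutations. For $w$ in $\X'$, the set $\M(w)$ meets every nonempty set that is $\Sigma^1_1$ in $z$ and finitely many $w_i$. Applied to singletons, this shows that $\M(w)$ is an ideal containing $z$. So it is a $\beta$-model, and it is low over $z$ by the definition of $\X_z$.

\smallskip
(ii) Let $R_j$ be the set of $w$ in $\X'$ such that $w_j$ realizes $A$ in $\M(w)$. This set is Borel. For, in the definition of realizability, quantifiers over $\M(w)$ become quantifiers over indices. What remains are $\Pi^1_1$ relations between finitely many coordinates: being a name, application, composition, unpairing, and the pointwise truth of an equation. These define closed subsets of $\X_z$.

If every $R_j$ is meagre, we have (a). Otherwise, after a permutation, $R_0$ is comeagre in some condition $U$. Put $S:=\{w_0\mid w\in U\}$. We claim that $R_0$ is comeagre in $\{w\mid w_0\in S\}$.

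If not, $R_0$ is meagre in some condition $V\subseteq\{w\mid w_0\in S\}$. Choose a finite permutation $\rho$ fixing $0$ such that $\rho U$ and $V$ depend on sets of coordinates having only $0$ in common. Take $v$ in $V$. As $v_0\in S$, some $u$ in $\rho U$ has $u_0=v_0$. Combining coordinates of $u$ and $v$ shows that $\rho U\cap V$ is nonempty, hence a condition. But $\rho R_0=R_0$, so $R_0$ is both comeagre and meagre in this condition. This contradiction proves the claim.

By symmetry, each $R_j$ is comeagre in $\{w\mid w_j\in S\}$. This gives (b).
\end{proof}

\subsection{Decisive ideals}

\begin{theorem}\label{T:decisive}
In a forcing extension of the universe there is $z$ such that:
\begin{enumerate}[\upshape(i)]
\item $\HYP(z)$ is decisive;
\item $\M(w)$ is decisive for comeagre many $w$ in $\X_z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Force with finite sequences of elements of $\omega^\omega$, ordered by extension. Code the generic sequence by $z$, its terms being $z^0,z^1,\ldots$. Every ground model element of $\omega^\omega$ occurs among these terms, and so is recursive in $z$. For a forcing condition $r$, let $r^\frown z$ code the result of prefixing $r$ to the generic sequence. It is again generic, it extends $r$, it generates the same extension, and it is Turing equivalent to $z$.

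Let $S^y_0,S^y_1,\ldots$ enumerate the $\Sigma^1_1(y)$ subsets of $\omega^\omega$, uniformly in $y$. We prove (i) and (ii) by the same argument, with two meanings of a statement $\Phi_n(y,e)$.
\begin{itemize}
\item For (i), it says that $S^y_e$ is a singleton whose element realizes $A_n$ in $\HYP(y)$.
\item For (ii), it says that $S^y_e$ is nonempty and that, for comeagre many $w$ in $\X_y$, every element of $S^y_e\cap\M(w)$ realizes $A_n$ in $\M(w)$.
\end{itemize}
In the ground model, let $N$ be the set of $n$ for which there are $r,e$ such that $r$ forces $\Phi_n(\dot z,e)$. Choose such $r_n,e_n$ for each $n$ in $N$. The set $N$ and the sequence of the pairs $(r_n,e_n)$ are coded by one ground model element of $\omega^\omega$. So they are recursive in $z$.

Now work in the extension. If $n\notin N$, no $e$ satisfies $\Phi_n(z,e)$. In case (i), $A_n$ then has no realizer in $\HYP(z)$, since each element of $\HYP(z)$ forms a $\Sigma^1_1(z)$ singleton. In case (ii), Lemma \ref{L:generic} shows that $A_n$ has no realizer in $\M(w)$, for comeagre many $w$.

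If $n\in N$, then $\Phi_n(y_n,e_n)$ holds for $y_n:=r_n{}^\frown z$. Moreover, $\HYP(y_n)=\HYP(z)$ and $\X_{y_n}=\X_z$. The sequence of the $y_n$ is recursive in $z$, so
\[H:=\{c\mid c(0)=0\wedge\forall n\in N[c^n\in S^{y_n}_{e_n}]\wedge\forall n\notin N[c^n=\underline0]\}\]
is a nonempty $\Sigma^1_1(z)$ set. In case (i) it is a singleton, and its element belongs to $\HYP(z)$. In case (ii) it meets $\M(w)$ whenever $\M(w)$ is a $\beta$-model containing $z$. Take for $\nu$ the characteristic function of $N$ and for $c$ such an element of $H$. These witness decisiveness, in case (ii) after intersecting countably many comeagre sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Parts (i) and (ii) are Theorems \ref{T:union} and \ref{T:gc}. The last theory in (iii) is consistent by Corollary \ref{C:kleene}.

For the other two, pass to the extension of Theorem \ref{T:decisive}. By Theorem \ref{T:models} and Lemma \ref{L:decisive}, the ideal $\HYP(z)$ realizes $\mathbf{KS}$ and $\mathbf{(A)}$. By Lemma \ref{L:generic}(i) and the Baire Category Theorem, some $\M(w)$ is a decisive $\beta$-model that is low over $z$. It realizes $\mathbf{KS}$, $\mathbf{MP}$ and $\mathbf{(B)}$. By Theorem \ref{T:sound}, both theories are consistent in the extension. Consistency is an arithmetical statement, so it also holds in the ground model.
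\end{proof}

\subsection{Two comments}

\subsubsection{Definite sets}
In \cite[Theorem 2.11 and Subsection 5.3]{V}, Kripke's scheme is used to argue that $\cA$ is not analytic. That argument applies the scheme to a closed set projecting onto $\cA$, under the stated assumption that this closed set is itself definite. In our model, the closed set is defined from the generic parameter $z$. Theorem \ref{T:main} thus shows that the assumption cannot be removed. We make no claim about stronger forms of Kripke's scheme, in languages with a separate sort of lawlike parameters.

\subsubsection{The theorems of Lusin and Souslin}
Veldman proves Lusin's Separation Theorem and one half of Souslin's Theorem for \emph{strictly} analytic sets, the projections of spreads \cite[Theorems 3.2 and 5.8]{V}. Under $\mathbf{(A)}$, both fail for analytic sets in general. Indeed, $\cA$ and $\cE$ are then positively disjoint analytic sets. By \cite[Theorem 5.7]{V}, every positively Borel set including one of them meets the other. So they cannot be separated by Borel sets, and $\cA$ is analytic and co-analytic without being Borel. The restriction to strictly analytic sets therefore cannot simply be dropped from either theorem.

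\end{document}
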